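\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\re}{\mathrm{re}}
\newcommand{\rec}{\mathrm{rec}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\corank}{corank}
\newenvironment{num}
  {\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}\begin{enumerate}}
  {\end{enumerate}}
\newenvironment{conds}
  {\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}
  {\end{enumerate}}

\title[Abstract root systems of Brink-Howlett groupoids]
{Rays, cosets and abstract root systems of Brink-Howlett groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

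\begin{abstract}
Dyer and Gimenez described the abstract root systems of a Brink-Howlett
groupoid in terms of corank one reflection overgroups of standard parabolic
subgroups. We give a short proof of their theorem, in arbitrary rank, from
textbook properties of root systems. Roots are grouped into rays modulo the
span of a set of simple roots, and a morphism which changes the sign of a ray
is read off from a sum over non-trivial cosets. The same lemmas give short
proofs of their theorem on the weak orders of these groupoids and of their
relative Tits theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with simple roots $\Pi$. The elements of $W$
which carry one subset of $\Pi$ onto another are the morphisms of a groupoid.
Brink and Howlett \cite{BH}, building on work of Howlett \cite{How} and Deodhar
\cite{Deo82}, used this groupoid to describe normalizers of parabolic
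subgroups.

Dyer and Gimenez \cite{DG} recently equipped it with root systems. Their
positive roots at an object $J\seq\Pi$ are subgroups generated by the standard
parabolic subgroup $W_J$ and one further reflection. Their main theorem on
these root systems, \cite[Theorem 1.33]{DG}, constructs five of them,
determines the real roots of each, and shows that all five have the same real
compression as the root system inherited from $W$. It is restated below as
Theorem \ref{main}.

The proof in \cite{DG}, which is the only one we know of, has four substantial
inputs. These are the finiteness criteria of Howlett and Deodhar
\cite[1.25, 1.35]{DG}; a theory of maximal corank $k$ reflection overgroups,
based on lifts of root systems \cite[1.30]{DG}; a relative version of Tits'
theorem on finite subgroups, with control of coranks \cite[1.43]{DG}; and the
preprincipal property of the groupoid \cite[1.22]{DG}, combined with general
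results on signed groupoid-sets.

The proof given here needs none of these, nor the Coxeter structure of
reflection subgroups. It occupies Sections \ref{s:back}--\ref{s:rays} and has
three steps. First, the roots of a corank one overgroup of $W_J$ determine a
single ray modulo $\Span J$. Morphisms act linearly on rays, which gives the
root systems. Second, let $h$ be a dominant linear form with stabilizer $W_J$,
and let $U$ be an overgroup of finite index. The sum of the $U$-translates of
$h$ \emph{other than $h$ itself} lies in the Tits cone and equals $-h$ on the
roots of $U$. This at once produces a morphism changing their signs. Third, a
shortest morphism which changes the sign of a ray takes it to the negative of
the ray of a simple root. This gives the assertions on parabolic subgroups and
on compression.

Several ingredients are borrowed. Summing over an orbit is Tits' argument
\cite{Bou}, and the sum over all cosets of $W_J$ is used in the proof of
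\cite[1.43]{DG}. What we add is that omitting the trivial coset yields the
required morphism directly. Opposite pairs of rays correspond to hyperplanes
of the restricted arrangements studied by Iyama and Wemyss \cite{IW}; see also
\cite{CMW}. Garnier, Heng, Licata and Yacobi \cite{GHLY} relate those
arrangements to Brink-Howlett groupoids, and closely related quotient spaces
are used in \cite{DG} to realize root systems. The descent in the third step
is that of \cite[Proposition 5.5]{Deo82} and \cite{BH}. Lemma \ref{forms}(b)
is essentially the usual description of the Tits cone
\cite[Proposition 3.12]{Kac}, and Lemma \ref{index} adapts the proof of
Dietzmann's lemma \cite[14.5.7]{Rob}.

Sections \ref{s:weak} and \ref{s:tits} apply the same lemmas to two other main
results of \cite{DG}, namely Theorems 1.22 and 1.43 there. These sections are
not needed for Theorem \ref{main}. We do not treat the results of \cite{DG} on
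realizations in vector spaces, Tits cones and imaginary cones.

\section{Overview of the results}

\subsection{Coxeter groups and root systems}
The Coxeter system $(W,S)$ may have infinite rank. Let $\ell$ be its length
function and $T$ its set of reflections. Let $\Phi=\Phi^+\,\dot\cup\,\Phi^-$ be
its standard root system, in the real vector space $V$ with basis $\Pi$ and
invariant form $B$. The theorems below involve $\Phi$ only as a
$W\times\{\pm\}$-set with distinguished positive and simple roots. As such it
is $T\times\{\pm\}$ for every based root system, so the choice of the standard
one loses no generality.

For $w\in W$ and a subgroup $U$ of $W$, put
\[
I(w):=\{\beta\in\Phi^+\mid w\beta\in\Phi^-\},\quad
\Phi_U:=\{\beta\in\Phi\mid s_\beta\in U\},\quad
\Phi_U^+:=\Phi_U\cap\Phi^+ .
\]
For $J\seq\Pi$, write $W_J:=\langle s_\alpha\mid\alpha\in J\rangle$ and
$\Phi_J:=\Phi_{W_J}$. The conjugates of the groups $W_J$ are the
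\emph{parabolic subgroups}. The bijection $\beta\mapsto s_\beta$ from $\Phi^+$
to $T$ takes $\Phi_U^+\sm\Phi_J$ to $(U\sm W_J)\cap T$, and takes $I(w)$ to the
set called $N(w^{-1})$ in \cite{DG}.

\subsection{Brink-Howlett groupoids}
Consider the groupoid whose objects are the subsets of $\Pi$, with a morphism
$w\colon J\to K$ for each $w\in W$ such that $wJ=K$. Throughout, $G$ is a
\emph{Brink-Howlett groupoid}, that is, a union of connected components of this
one. The morphisms of $G$ with domain $J$ thus form the set
\[ W(J):=\{w\in W\mid wJ\seq\Pi\}. \]

\subsection{Signed $G$-sets}\label{signed}
A \emph{signed $G$-set} $\Xi$ is a functor from $G$ to sets with a free action
of $\{\pm\}$, together with a choice of one positive element in each
$\{\pm\}$-orbit. The elements of $\Xi(J)$ are its \emph{roots} at $J$. A
\emph{morphism} of signed $G$-sets is a natural transformation which preserves
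positivity. The basic example is $\Lambda$, where $\Lambda(J):=\Phi$ for all $J$
and morphisms act as elements of $W$.

A root $x\in\Xi(J)$ is \emph{real} if some $w\in W(J)$ changes its sign. Two
roots $x,y\in\Xi(J)$ are \emph{parallel} if $wx$ and $wy$ have equal signs for
every $w\in W(J)$. The real roots form a signed $G$-set $\Xi^{\re}$. Their
parallelism classes form a signed $G$-set $\Xi^{\rec}$, the \emph{real
compression} of $\Xi$. Under a morphism of signed $G$-sets, a root is real if
and only if its image is real, and two roots are parallel if and only if their
images are parallel.

\subsection{Corank one overgroups}
Let $U\supseteq W_J$ be a subgroup generated by reflections. The \emph{corank}
$\corank_U(W_J)$ is the least number of reflections which, together with $W_J$,
generate $U$. The overgroups of corank one therefore form the set
\[ R_J:=\{\langle W_J,t\rangle\mid t\in T\sm W_J\}. \]
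Let $M_J$ consist of the inclusion-maximal members of $R_J$, and $P_J$ of its
parabolic members. Let $N_J$ consist of the $U\in R_J$ for which
$\Phi_U^+\sm\Phi_J$ is finite, and put $Q_J:=P_J\cap N_J$.

The following is the main theorem. It is proved in Section \ref{s:rays}.

\begin{thm}[{\cite[Theorem 1.33]{DG}}]\label{main}
Let $X$ be one of the letters $R,M,N,P,Q$. Put
$\Upsilon_X(J):=X_J\times\{\pm\}$, with $\{\pm\}$ acting on the second factor
and with positive part $X_J\times\{+\}$. For a morphism $w\colon J\to K$ of $G$
and $U\in X_J$, the set $\Phi_U^+\sm\Phi_J$ is either contained in $I(w)$ or
disjoint from it. Put $\eta:=1$ in the first case and $\eta:=0$ in the second.
Then
\[ w(U,\epsilon):=(wUw^{-1},(-1)^{\eta}\epsilon) \]
makes $\Upsilon_X$ a signed $G$-set, and the following hold.
\begin{num}
\item A root $(U,\epsilon)\in\Upsilon_X(J)$ is real if and only if
$\Phi_U^+\sm\Phi_J$, or equivalently $(U\sm W_J)\cap T$, is finite.
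\item $\Upsilon_Q\seq\Upsilon_P\seq\Upsilon_M\seq\Upsilon_R$ and
$\Upsilon_Q\seq\Upsilon_N\seq\Upsilon_R$.
\item $\Upsilon_R^{\re}=\Upsilon_N$ and
$\Upsilon_M^{\re}=\Upsilon_P^{\re}=\Upsilon_Q$.
\item $\Lambda^{\rec}\cong\Upsilon_X^{\rec}\cong\Upsilon_Q$.
\end{num}
\end{thm}

\subsection{Weak orders and generators}\label{weakdef}
For a signed $G$-set $\Xi$ and $w\in W(J)$, let $\Xi[w]$ be the set of positive
roots at $J$ which $w$ makes negative. Suppose that $\Xi[w]$ determines $w$
within each $W(J)$. Inclusion of these sets then defines the \emph{weak order}
on $W(J)$. Its atoms are the \emph{atomic} morphisms, and $w$ is \emph{simple}
if $|\Xi[w]|=1$. Such a $\Xi$ is called
\begin{itemize}
\item \emph{rootoidal} if every non-empty subset of each $W(J)$ has a meet, and
if $\Xi[\bigvee Y]\cap\Xi[q]=\emptyset$ whenever $Y\seq W(J)$ has a join and
$q\in W(J)$ satisfies $\Xi[y]\cap\Xi[q]=\emptyset$ for all $y\in Y$;
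\item \emph{preprincipal} if the atomic morphisms generate $G$, and $\Xi[a]$ is
contained in or disjoint from $\Xi[w]$ for all $a,w\in W(J)$ with $a$ atomic;
\item \emph{principal} if the simple morphisms generate $G$, and each $w$ has
word length $|\Xi[w]|$ with respect to them.
\end{itemize}

If $\delta\in\Pi\sm J$ and $\Phi^+_{J\cup\{\delta\}}\sm\Phi_J$ is finite, then
this set is $I(\nu)$ for a unique element $\nu=\nu(\delta,J)$, and
$\nu\in W(J)$; see Lemma \ref{gen}. These morphisms are the \emph{Brink-Howlett
generators}. In \cite{DG}, the set $\Xi[w]$ is attached to $w^{-1}$ instead of
$w$. This does not affect the next statement, since the set of generators
turns out to be closed under inversion.

\begin{thm}[{\cite[Theorem 1.22]{DG}}]\label{rootoid}
The signed $G$-set $\Lambda$ is preprincipal and rootoidal, and
$\Lambda^{\rec}$ is principal and rootoidal. The atomic morphisms of $\Lambda$
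and the simple morphisms of $\Lambda^{\rec}$ are exactly the Brink-Howlett
generators.
\end{thm}

\subsection{Finite index overgroups}
For $J=\emptyset$, the last result contains Tits' theorem that every finite
subgroup of $W$ lies in a finite parabolic subgroup.

\begin{thm}[{\cite[Theorem 1.43]{DG}}]\label{tits}
For $J\seq\Pi$ and a subgroup $W'\supseteq W_J$, the following are equivalent.
\begin{conds}
\item $[W':W_J]<\infty$.
\item Some parabolic subgroup $U\supseteq W'$ has $[U:W_J]<\infty$.
\item There are $w\in W$ and $K\seq\Pi$ with $wJ\seq K$,
$[W_K:W_{wJ}]<\infty$ and $wW'w^{-1}\seq W_K$.
\end{conds}
In that case there is a smallest subgroup $U_0$ as in \textup{(ii)}. If
moreover $W'$ is generated by reflections, then
$\corank_{U_0}(W_J)=\corank_{W'}(W_J)$.
\end{thm}

\section{Background on Coxeter groups}\label{s:back}

\subsection{}\label{facts}
We take the following facts from \cite[Chapter 5]{Hum} and
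\cite[Chapter 4]{BB}. They extend to infinite rank because any finite set of
roots and group elements belongs to a standard parabolic subgroup of finite
rank.

One has $ws_\beta w^{-1}=s_{w\beta}$ and $|I(w)|=\ell(w)$. For $\alpha\in\Pi$,
the reflection $s_\alpha$ permutes $\Phi^+\sm\{\alpha\}$. For $K\seq\Pi$, the
set $\Phi_K$ is the standard root system of $W_K$ and equals
$\Phi\cap\Span K$, and $I(w)\seq\Phi_K$ for $w\in W_K$.

Here are four immediate consequences, in which $\triangle$ denotes symmetric
difference:
\begin{align}
\ell(yx^{-1})&=|I(x)\,\triangle\, I(y)| &&(x,y\in W),\label{dist}\\
I(ws_\alpha)&=s_\alpha I(w)\cup\{\alpha\} &&(\alpha\in\Pi\sm I(w)),\label{step}\\
\Phi_U&=\Phi\cap\Span\Phi_U &&(U\text{ parabolic}),\label{par}\\
\Phi_U&\seq\Span A &&(U=\langle s_\beta\mid\beta\in A\rangle,\ A\seq\Phi).
\label{span}
\end{align}
Both sides of \eqref{dist} count the pairs $\pm\beta$ for which $x\beta$ and
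$y\beta$ have opposite signs. In particular, $I(w)$ determines $w$. For
\eqref{span}, note that $U$ acts trivially on $V/\Span A$, while
$\beta-s_\beta\beta=2\beta$.

\begin{lem}\label{forms}
Let $J\seq\Pi$.
\begin{num}
\item If $I(w)$ is $W_J$-stable, then $wJ\seq\Pi$.
\item Let $f\in V^*$, and suppose that $A:=\{\beta\in\Phi^+\mid f(\beta)<0\}$
is finite. Then $A=I(w)$ for some $w\in W$. If $f$ vanishes on $J$, then
$wJ\seq\Pi$.
\end{num}
\end{lem}

\begin{proof}
For (a), let $\alpha\in J$. Stability gives $\alpha\notin I(w)$, so $w\alpha$ is
positive and $I(ws_\alpha)=I(w)\cup\{\alpha\}$ by \eqref{step}. By
\eqref{dist}, the reflection $s_{w\alpha}=(ws_\alpha)w^{-1}$ has length one.
Hence $w\alpha\in\Pi$.

For (b), use induction on $|A|$, taking $w=1$ if $A$ is empty. Otherwise $A$
contains a simple root $\alpha$. The positive roots on which $f\circ s_\alpha$
is negative form the set $s_\alpha(A\sm\{\alpha\})$. This is $I(w')$ for some
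$w'$ by induction, and then $A=I(w's_\alpha)$ by \eqref{step}. If $f$ vanishes
on $J$ and $\gamma\in J$, then $s_\gamma$ fixes $f$ and $\gamma\notin A$, so
$s_\gamma A=A$. Thus (a) applies.
\end{proof}

\begin{lem}\label{index}
Let $U\supseteq W_J$ be generated by reflections. If $\Phi_U^+\sm\Phi_J$ is
finite, then $[U:W_J]$ is finite.
\end{lem}

\begin{proof}
Write a coset as $t_1\cdots t_kW_J$, with $t_i\in U\cap T$ and $k$ minimal. The
identity $tt'=(tt't)t$ lets us move any factor to the right unchanged, while
the factors it passes are replaced by other reflections of $U$. So no $t_i$
lies in $W_J$, since it could be moved to the end and dropped. No two $t_i$ are
equal, since they could be brought together and cancelled. Thus
$t_1,\dots,t_k$ are distinct elements of the finite set $(U\sm W_J)\cap T$, and
there are only finitely many such sequences.
\end{proof}

\subsection{}
For $J\seq\Pi$, let $h_J\in V^*$ be $0$ on $J$ and $1$ on $\Pi\sm J$. This form
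is $W_J$-invariant, non-negative on $\Phi^+$, and positive on
$\Phi^+\sm\Phi_J$.

\begin{lem}\label{average}
Let $U\supseteq W_J$ be a subgroup with left coset representatives
$u_1=1,u_2,\dots,u_n$. Then $f:=\sum_{i=1}^n h_J\circ u_i^{-1}$ is
$U$-invariant and vanishes on $\Phi_U$. Moreover, $f(\beta)\geq h_J(\beta)$ for
all but finitely many $\beta\in\Phi^+$.
\end{lem}

\begin{proof}
The form $h_J\circ u^{-1}$ depends only on the coset $uW_J$, so $U$ permutes
the summands of $f$. For $\beta\in\Phi_U$, this gives
$f(\beta)=f(s_\beta\beta)=-f(\beta)$. Finally,
$f-h_J=\sum_{i\geq2}h_J\circ u_i^{-1}$ is non-negative on each positive root
outside the finite set $\bigcup_i I(u_i^{-1})$.
\end{proof}

\section{Rays and abstract root systems}\label{s:rays}

\subsection{Rays}\label{rays}
Let $J$ be an object of $G$. The roots outside $\Phi_J$ are those with non-zero
image in $V/\Span J$. They are partitioned into the \emph{$J$-rays}
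\[
[\alpha]_J:=\Phi\cap(\mathbb{R}_{>0}\,\alpha+\Span J),\qquad
\alpha\in\Phi\sm\Phi_J .
\]
Each ray is $W_J$-stable. The sign of a root outside $\Phi_J$ can be read from
its coordinates on $\Pi\sm J$, so each ray lies in $\Phi^+$ or in $\Phi^-$.

A morphism $w\colon J\to K$ is linear and takes $\Span J$ onto $\Span K$, so
$w[\alpha]_J=[w\alpha]_K$. The rays therefore form a signed $G$-set, which we
call $\Gamma$. Since also $w\Phi_J^+\seq\Phi^+$, we have:
\begin{equation}\label{union}
\text{if $w\in W(J)$, then $I(w)$ is a union of positive $J$-rays.}
\end{equation}

For a positive $J$-ray $\rho$, let $W_\rho$ be generated by $W_J$ and the
reflections in the roots of $\rho$. The roots in $\Span(J\cup\rho)$ are those
of $\Phi_J\cup\rho\cup-\rho$, so \eqref{span} gives
$\Phi^+_{W_\rho}\sm\Phi_J=\rho$.

Any $U\in R_J$ has the form $\langle W_J,s_\alpha\rangle$ with
$\alpha\in\Phi^+\sm\Phi_J$. Putting $\rho(U):=[\alpha]_J$, we obtain
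\begin{equation}\label{rho}
U\seq W_{\rho(U)},\qquad \emptyset\neq\Phi_U^+\sm\Phi_J\seq\rho(U).
\end{equation}
The second formula shows that $\rho(U)$ does not depend on the choice of
$\alpha$. If $U$ is parabolic, then $\rho(U)\seq\Phi_U$ by \eqref{par}. Hence
\begin{equation}\label{rhopar}
U=W_{\rho(U)}\qquad\text{for } U\in P_J .
\end{equation}

\begin{prop}\label{real}
For $U\in R_J$, the ray $\rho(U)$ is real if and only if $U\in N_J$.
\end{prop}

\begin{proof}
A real positive ray lies in some finite set $I(w)$, so the condition is
necessary by \eqref{rho}. Conversely, let $U\in N_J$. Then $[U:W_J]$ is finite
by Lemma \ref{index}; let $f$ be as in Lemma \ref{average}. The form $f-h_J$ is
negative on only finitely many positive roots, and it equals $-h_J$ on
$\Phi_U$. It therefore vanishes on $J$ and is negative on $\Phi_U^+\sm\Phi_J$.
Lemma \ref{forms}(b) gives $w\in W(J)$ with $\Phi_U^+\sm\Phi_J\seq I(w)$, and
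this $w$ changes the sign of $\rho(U)$.
\end{proof}

\begin{lem}\label{gen}
Let $J$ be an object of $G$.
\begin{num}
\item If $\delta\in\Pi\sm J$ and the ray
$[\delta]_J=\Phi^+_{J\cup\{\delta\}}\sm\Phi_J$ is finite, then there is an
element $\nu(\delta,J)\in W(J)$ with $I(\nu(\delta,J))=[\delta]_J$.
\item If $1\neq w\in W(J)$, then $[\delta]_J\seq I(w)$ for some
$\delta\in\Pi\sm J$, and $\nu(\delta,J)$ exists.
\end{num}
\end{lem}

\begin{proof}
For (a), apply Lemma \ref{forms}(b) in $W_{J\cup\{\delta\}}$ to the form which
is $0$ on $J$ and $-1$ on $\delta$. For (b), the non-empty set $I(w)$ contains
a simple root $\delta$. Now use \eqref{union} and (a).
\end{proof}

\begin{prop}\label{wall}
Let $\rho$ be a real positive $J$-ray. Then $W_\rho\in Q_J$, and no other
$J$-ray is parallel to $\rho$.
\end{prop}

\begin{proof}
Choose a morphism $w\colon J\to K$ with $\rho\seq I(w)$ and $\ell(w)$ minimal.
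Lemma \ref{gen}(b), applied to $w^{-1}\in W(K)$, gives $\nu=\nu(\delta,K)$ with
$I(\nu)=[\delta]_K\seq I(w^{-1})$. Then $\nu w\in W(J)$, and
$\ell(\nu w)<\ell(w)$ by \eqref{dist}. By minimality, $\nu w\rho$ is positive,
whereas $w\rho$ is negative. The only $K$-rays whose signs are changed by $\nu$
are $\pm[\delta]_K$. Therefore
\[ w\rho=-[\delta]_K . \]

It follows that
$W_\rho=w^{-1}W_{K\cup\{\delta\}}w=\langle W_J,s_{w^{-1}\delta}\rangle$, which
is parabolic and of corank one. As $\rho$ is finite, $W_\rho\in Q_J$.

It also follows that, for a $J$-ray $\sigma$, the rays $w\sigma$ and
$\nu w\sigma$ have opposite signs exactly when $\sigma=\pm\rho$. A ray parallel
to $\rho$ has this property and is positive, so it equals $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w\colon J\to K$ be a morphism. Conjugation by $w$ preserves reflections
and parabolic subgroups and takes $W_J$ to $W_K$, so it maps $X_J$ onto $X_K$.
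Let $U\in X_J$. By \eqref{union} and \eqref{rho}, the set $\Phi_U^+\sm\Phi_J$
is contained in $I(w)$ if $w\rho(U)$ is negative, and is disjoint from $I(w)$
otherwise. The ray $w\rho(U)$ meets $\Phi_{wUw^{-1}}$, so
\[ w\rho(U)=(-1)^\eta\rho(wUw^{-1}). \]
If we identify $(U,\epsilon)$ with the pair $(U,\epsilon\rho(U))$, the formula
in the theorem thus becomes $(U,\sigma)\mapsto(wUw^{-1},w\sigma)$, which is
compatible with composition. Hence $\Upsilon_X$ is a signed $G$-set, and
\[ \varphi\colon\Upsilon_X\to\Gamma,\qquad (U,\epsilon)\mapsto\epsilon\rho(U) \]
is a morphism of signed $G$-sets. By \ref{signed}, part (a) is now Proposition
\ref{real}.

In (b), only $P_J\seq M_J$ needs proof. If $U\in P_J$ and $U\seq U'\in R_J$,
then $\rho(U')=\rho(U)$. So $U'\seq W_{\rho(U)}=U$ by \eqref{rho} and
\eqref{rhopar}.

By (a) and (b), part (c) reduces to $M_J\cap N_J\seq Q_J$. Let
$U\in M_J\cap N_J$. Propositions \ref{real} and \ref{wall} give
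$U\seq W_{\rho(U)}\in Q_J$, and equality holds because $U$ is maximal.

For (d), consider the morphisms
\[
\Lambda^{\re}\longrightarrow\Gamma^{\re}
\overset{\varphi}{\longleftarrow}\Upsilon_X^{\re},
\]
where the first is $\alpha\mapsto[\alpha]_J$; real roots lie outside $\Phi_J$
by \eqref{union}. The first is clearly surjective. So is the second, because a
real positive ray $\rho$ equals $\rho(W_\rho)$ with $W_\rho\in Q_J\seq X_J$.
Distinct real rays are not parallel, by Proposition \ref{wall}. By
\ref{signed}, the fibers of both morphisms are therefore the parallelism
classes. Hence
\[ \Lambda^{\rec}\cong\Gamma^{\re}\cong\Upsilon_X^{\rec}. \]
For $X=Q$, the map $\varphi$ is also injective, by \eqref{rhopar}. So
$\Upsilon_Q=\Upsilon_Q^{\re}\cong\Gamma^{\re}$.
\end{proof}

\section{Weak orders of Brink-Howlett groupoids}\label{s:weak}

\subsection{}\label{joins}
Order $W$ by inclusion of the sets $I(w)$. Call a set of roots \emph{closed} if
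it contains each root which is a non-negative combination of two of its
members. We use the following description of joins in $W$, from
\cite[Theorem 1.5(a)]{Dy19}. If a non-empty set $Y\seq W$ has an upper bound,
then it has a join $j$, and $I(j)$ is the smallest closed set containing
$\bigcup_{y\in Y}I(y)$. The closure of $W(J)$ under joins, deduced from this
below, is a case of \cite[Theorem 1.9(e)]{Dy19}.

\begin{proof}[Proof of Theorem \ref{rootoid}]
Identify $\Lambda^{\rec}$ with $\Gamma^{\re}$ as above. For $w\in W(J)$, we have
$\Lambda[w]=I(w)$, and $\Lambda^{\rec}[w]$ is the set of rays whose union is
$I(w)$. Each of these sets determines $w$. The two signed $G$-sets give the
same weak order and the same disjointness relation on $W(J)$.

Let $Y\seq W(J)$ be non-empty and bounded above, and let $j$ be its join in
$W$. The sets $I(y)$ for $y\in Y$ are $W_J$-stable by \eqref{union}. So $I(j)$
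is $W_J$-stable by \ref{joins}, and $j\in W(J)$ by Lemma \ref{forms}(a). Thus
bounded subsets of $W(J)$ have joins, and these are computed in $W$. Every
non-empty subset of $W(J)$ then has a meet, namely the join of its lower
bounds. If all $I(y)$ lie in the closed set $\Phi^+\sm I(q)$, then so does
$I(j)$. Hence $\Lambda$ and $\Lambda^{\rec}$ are rootoidal.

Let $n(w)$ be the number of rays in $I(w)$. By Lemma \ref{gen}(b), every
$w\neq1$ in $W(J)$ lies above a generator $\nu$, for which $I(\nu)$ is a single
ray. So $w$ is atomic if and only if it is a generator, if and only if
$n(w)=1$. By \eqref{union}, $I(\nu)$ is contained in or disjoint from $I(x)$ for
each $x\in W(J)$.

Finally, $n(w)$ counts the pairs of rays $\pm\sigma$ whose signs are changed by
$w$. Therefore $n(w^{-1})=n(w)$, and $n(xy)\leq n(x)+n(y)$ for composable
morphisms. Also $n(w\nu^{-1})=n(w)-1$ if $\nu$ is a generator below $w$. It
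follows that inverses of generators are generators, and that $w$ is a product
of $n(w)$ generators but of no fewer. So $\Lambda$ is preprincipal and
$\Lambda^{\rec}$ is principal.
\end{proof}

\section{Finite index overgroups of parabolic subgroups}\label{s:tits}

\subsection{}\label{stab}
If $g\in V^*$ is non-negative on $\Pi$, then its stabilizer is $W_K$, where
$K=\Pi\cap\ker g$; see \cite[5.13]{Hum}. For $f$ and $w$ as in Lemma
\ref{forms}(b), this applies to $g=f\circ w^{-1}$. So a form $f$ which is
negative on only finitely many positive roots has parabolic stabilizer
$w^{-1}W_Kw$. The roots of this stabilizer are those in $\ker f$.

\subsection{}\label{canon}
The next lemma is needed only for the last assertion of Theorem \ref{tits}. It
uses the canonical generators of a reflection subgroup $U$; see
\cite[\S\S3--4]{Dy90} and \cite{Deo89}. Put
\[ \Pi_U:=\{\delta\in\Phi_U^+\mid I(s_\delta)\cap\Phi_U=\{\delta\}\}. \]
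The reflections in $\Pi_U$ are Coxeter generators of $U$, and
$B(\delta,\delta')\leq0$ for distinct $\delta,\delta'\in\Pi_U$. The associated
length function satisfies $\ell_U(us_\delta)>\ell_U(u)$ if and only if
$u\delta\in\Phi^+$. If $W_J\seq U$, the definition gives $\Pi_U\cap\Phi_J=J$.

\begin{lem}\label{corank}
If $U\supseteq W_J$ is generated by reflections and $[U:W_J]<\infty$, then
$\corank_U(W_J)=\dim(\Span\Phi_U/\Span J)$.
\end{lem}

\begin{proof}
The inequality $\geq$ follows from \eqref{span}. For the converse, it is enough
to show that $\Pi_U$ is linearly independent. A non-trivial relation would
express some $v\in V$ as a positive combination of each of two disjoint subsets
of $\Pi_U$, not both contained in $J$. Then $h_J(v)>0$. Each $\delta\in\Pi_U$ is
absent from one of the two expressions, so $B(v,\delta)\leq0$. If
$\ell_U(us_\delta)>\ell_U(u)$, it follows that
\[ h_J(us_\delta v)-h_J(uv)=-2B(v,\delta)\,h_J(u\delta)\geq0 . \]
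By induction, $h_J(uv)>0$ for all $u\in U$. The form $f$ of Lemma \ref{average}
then has $f(v)>0$, although it vanishes on $\Span\Phi_U$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tits}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i),
and let $f$ be the form given by Lemma \ref{average} for $W'$. It vanishes on
$\Phi_J$ and is positive on all but finitely many roots of $\Phi^+\sm\Phi_J$.
By Lemma \ref{forms}(b) and \ref{stab}, its stabilizer is $U=w^{-1}W_Kw$ with
$wJ\seq K$. We have $W'\seq U$, and $\Phi_U\sm\Phi_J$ is finite. Lemma
\ref{index} now gives (iii).

Among the parabolic subgroups containing $W'$, choose $U_0$ with
$|\Phi_{U_0}\sm\Phi_J|$ minimal. This number is finite, so $U_0$ satisfies (ii)
by Lemma \ref{index}. Put
\[ E:=\Span\{uv-v\mid u\in W',\ v\in V\}. \]
Then $J\seq E\seq\Span\Phi_U$ for every reflection subgroup $U\supseteq W'$.

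We claim that $E=\Span\Phi_{U_0}$. Otherwise some non-zero form $g$ on
$\Span\Phi_{U_0}$ vanishes on $E$. It is $W'$-invariant and vanishes on all but
finitely many roots of $U_0$. Apply \ref{stab} in a standard parabolic subgroup
conjugate to $U_0$. This shows that the stabilizer of $g$ in $U_0$ is
parabolic. It contains $W'$, and it omits a reflection of $U_0$ because
$g\neq0$. This contradicts the choice of $U_0$ and proves the claim.

By \eqref{par}, we get $\Phi_{U_0}=\Phi\cap E\seq\Phi_U$ for every parabolic
$U\supseteq W'$. So $U_0$ is the smallest such subgroup. If $W'$ is generated by
reflections, then
\[ \Span\Phi_{U_0}=E\seq\Span\Phi_{W'}\seq\Span\Phi_{U_0}, \]
and Lemma \ref{corank} gives the equality of coranks.
\end{proof}

\end{document}
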